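# A short proof that the join and stabilisation spheres of an open book are Legendrian unknots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy associated two Legendrian spheres to a Lagrangian disk in a page of a contact open book, and proved that both are standard unknots. We give a short proof. We embed an open subset of the standard contact sphere in the stabilised open book, by a map that is the identity in open book coordinates. This subset contains a Darboux ball in which the stabilisation sphere is the standard unknot.

## 1. Introduction

Let $(M^{2n+1},\xi)$, $n\ge 1$, be supported by an open book with page $\Sigma$ and monodromy $\phi$. Let $L\subset\Sigma$ be a properly embedded Lagrangian disk with Legendrian boundary. Joining copies of $L$ in two pages gives a Legendrian sphere $S_{join}(L)$. In the open book stabilised along $L$, the union of $L$ and the core of the new handle gives a Legendrian sphere $S_{stab}(L)$.

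**Theorem** (Roy [R, Theorem 1.3]). *Both $S_{join}(L)$ and $S_{stab}(L)$ are Legendrian isotopic to the standard Legendrian unknot.*

**Previous work.** The substantial case is $S_{stab}$. Roy describes the Dehn twist as a Legendrian surgery and constructs an isotopy in stages. He performs a Reidemeister move using generating functions, pushes the sphere out of the surgery region, and flips part of it across the binding. He then brings its two halves together.

Earlier, Courte and Ekholm [CE] proved that the double of a Lagrangian disk is the unknot in $\mathbb R^{2n+1}$, by isotoping a spanning disk foliated by Legendrian disks. Honda and Huang [HH, §4.2] also recognise the unknot by a spanning disk. Yildirim [Y] extended the Courte–Ekholm method to doubles in any open book. She also related the stabilised page to the double, using a cancelling pair of contact surgeries.

**What is new.** The contribution of this note is the proof. It has three steps.

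1. Every neighbourhood of a certain half-sphere $\Delta\subset S^{2n+1}$ contains a Darboux ball in which $\partial\Delta$ is the standard unknot (Lemma 1).
2. One formula identifies $S^{2n+1}$ with the open book of a Dehn twist on $T^*S^n$, and $\partial\Delta$ with the zero section (Lemma 2).
3. After a compact set is deleted from this model, the rest is a subset of the stabilised open book (Lemma 3). The deleted set misses $\Delta$ because $\phi$ is the identity near the cocore of the new handle.

No isotopy of $S_{stab}$ has to be constructed. We use no contact surgery, handle cancellation, generating functions, characteristic foliations or $h$-principle. The general tools are Weinstein's Lagrangian neighbourhood theorem and the cutting off of a contact Hamiltonian. Gray stability and the contact disc theorem enter only to make the objects in the theorem well defined.

The argument is suggested by Giroux's description of stabilisation as a connected sum with the standard sphere (see [CMP]), but does not use that result. The model in step 2 is well known, and explicit maps of this kind appear in [vKN]. We prove the version we need.

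## 2. Definitions

### The unknot

On $\mathbb C^{n+1}$ let $\alpha=\operatorname{Im}(\bar z\cdot dz)$, where the dot product is complex bilinear. Multiplying $z$ by a positive function multiplies $\alpha$ by its square. We may therefore regard the standard contact sphere $S^{2n+1}$ as the space of real rays in $\mathbb C^{n+1}$. Put $e=(1,0,\dots,0)$ and
$$\Lambda_0=\{\operatorname{Re}z=0\},\qquad \Delta=\{\operatorname{Re}z\in[0,\infty)\,e\}.$$
Thus $\Delta\subset S^{2n+1}$ is an $(n+1)$-disk with boundary $\Lambda_0$.

The complement of $-e$ is the standard contact $\mathbb R^{2n+1}$ [Ge, §2.1]. Fix a large closed ball $\mathbb B$ in it containing $\Lambda_0$. A *standard unknot* is a sphere that is Legendrian isotopic to the image of $\Lambda_0$ under a contact embedding of $\mathbb B$. Contactomorphisms preserve this property. In a connected manifold all standard unknots are isotopic, by the contact disc theorem [Ge, §2.6].

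### Open books

We use completed pages, in the spirit of [Gi]. Let $(W,\lambda)$ be a Liouville manifold, meaning the completion of a Liouville domain. On its end $[1,\infty)\times B$ we have $\lambda=\rho\beta$, with $\rho\in[1,\infty)$ and $\beta$ a contact form on $B$. We regard $B$ as the set of Liouville trajectories that go to infinity.

A *monodromy* is a compactly supported diffeomorphism $\psi$ such that $\psi^*\lambda-\lambda=df_\psi$, with $f_\psi$ compactly supported. This is the usual normalisation [vK, §2.2]. For a large constant $N$ put $T=2\pi N+f_\psi>0$. The contact manifold $\operatorname{OB}(W,\psi)$ is the union of the binding $B$ and the quotient of $(W\times\mathbb R,\ dt+\lambda)$ by
$$(x,\,t+T(x))\sim(\psi(x),\,t).\tag{1}$$
A fundamental domain is $\{0\le t<T(x)\}$. The binding is attached as $\{w=0\}\subset B\times\mathbb C$, where for large $\rho$
$$w=\sqrt{N/\rho}\;e^{it/N},\qquad \rho^{-1}(dt+\lambda)=\beta+\operatorname{Im}(\bar w\,dw).\tag{2}$$
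This is the usual binding model $h_1\beta+h_2\,d\theta$, with $|w|^2=h_2/h_1$. Our sign convention is that $\psi$ is the return map of the Reeb flow.

### The Dehn twist

Write $T^*S^n=\{(q,p):|q|=1,\ q\cdot p=0\}$, with $\lambda=p\,dq$ and $\rho=|p|$. For $p\ne0$ put $\zeta=(q-ip/\rho)/\sqrt2$. Then
$$\zeta\cdot\zeta=0,\qquad \bar\zeta\cdot\zeta=1,\qquad \lambda=\rho\operatorname{Im}(\bar\zeta\cdot d\zeta),$$
and the normalised geodesic flow is $\zeta\mapsto e^{i\theta}\zeta$.

Let $g(\rho)\in[0,\pi]$ be smooth, equal to $\pi$ near $0$ and to $0$ for large $\rho$. The positive Dehn twist is $\tau(\rho,\zeta)=(\rho,e^{ig}\zeta)$. It equals $-\mathrm{id}$ near the zero section. Since $\tau^*\lambda-\lambda=\rho\,dg$, we have
$$f_\tau=\rho g+\int_\rho^\infty g\ \ge 0.\tag{3}$$

### The stabilisation sphere

As in [R, §3.1], both constructions begin by making $L$ Legendrian, so that $\lambda|_L=0$. Attach a Weinstein handle $H$ along $\partial L$. It has coordinates $(u,v)\in\mathbb R^n\times\mathbb R^n$ with $\lambda=2v\,du+u\,dv$. Its core is $\{v=0\}$ and its cocore is $C=\{u=0\}$.

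Let $W$ be the completion of $\Sigma\cup H$, and extend $\phi$ by the identity. Let $S=L\cup\text{core}$, with any parametrisation by $S^n$. Then $\lambda|_S=0$, and a Weinstein chart around $S$ defines a twist $\tau$ of $W$. By definition,
$$S_{stab}(L)=S\times\{0\}\subset\operatorname{OB}(W,\phi\tau).$$
The flow of $\partial_t$ carries it to each $S\times\{t\}$. We show that it is a standard unknot in $\operatorname{OB}(W,\phi\tau)$. It is then one under any identification of this contact manifold with $M$.

The auxiliary choices do not matter, for the usual reasons.

* Let $k$ be compactly supported with $k|_S=0$. For large $N$, replacing $\lambda$ by $\lambda-dk$ is the coordinate change $t\mapsto t+k(x)$, which preserves $S\times\{0\}$. It replaces $f_\phi$ by $f_\phi+k-k\circ\phi$, which still vanishes outside $\Sigma$.
* Any two choices of $N$, of $g$, or of the germ of Weinstein chart are joined by a path. For charts, conjugate the transition map by fibre scaling. A path gives a family of closed contact manifolds containing the Legendrian $S\times\{0\}$, and Gray stability applies.

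The sphere $S_{join}(L)$ is defined in Section 5.

## 3. Three lemmas

**Lemma 1.** *Let $K\subset S^{2n+1}$ be compact and disjoint from $\Delta$. Every contact embedding $j$ of $S^{2n+1}\setminus K$ into a contact $(2n+1)$-manifold sends $\Lambda_0$ to a standard unknot.*

*Proof.* Each ray outside $\Delta$ has a unique representative $q+iy$ with $q\in S^n\setminus\{e\}$ and $y\in\mathbb R^{n+1}$. In these coordinates $\alpha=d(q\cdot y)-2y\,dq$. Hence
$$S^{2n+1}\setminus\Delta\ \cong\ J^1(S^n\setminus\{e\})\ \cong\ J^1(\mathbb R^n),$$
with $-e$ as the origin.

The contact dilations $(t,q,p)\mapsto(r^2t,rq,rp)$ of $J^1(\mathbb R^n)$ shrink $K$ into any neighbourhood of the origin, and so move it off $\mathbb B$. Cut off their contact Hamiltonian outside a large ball containing $K$. This gives a contactomorphism $h$ of $S^{2n+1}$ that is the identity near $\Delta$ and satisfies $h(K)\cap\mathbb B=\emptyset$. Then $j\circ h^{-1}$ embeds $\mathbb B$ and sends $\Lambda_0$ to $j(\Lambda_0)$. ∎

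**Lemma 2.** *There is a contactomorphism $F:\operatorname{OB}(T^*S^n,\tau)\to S^{2n+1}$ with the following properties.*

(a) *It sends the sphere $\{p=0,\ t=T/2\}$ to $\Lambda_0$.*

(b) *If $|t|/N<\pi/2$, then $\operatorname{Re}F(q,p,t)$ is nonzero and makes an angle at most $|t|/N$ with $q$. At a binding point over $q$, $\operatorname{Re}F$ is a positive multiple of $q$.*

*Proof.* Define positive functions $a,b$ of $\rho$ by
$$b^2=N+\frac1{2\pi}\int_\rho^\infty g,\qquad a^2=b^2+\rho.$$
By (3), $T=2\pi b^2+\rho g$ and $dT=\rho\,dg$. For $p\neq0$ put $s=t/T$ and
$$F=a\,e^{isg}\,\zeta+b\,e^{is(2\pi-g)}\,\bar\zeta.\tag{4}$$
Replacing $s$ by $s+1$ has the same effect as replacing $\zeta$ by $e^{ig}\zeta$. So $F$ respects (1).

The cross terms in $F^*\alpha$ vanish, because $\zeta\cdot\zeta=\zeta\cdot d\zeta=0$. Therefore
$$\begin{aligned}F^*\alpha&=(a^2-b^2)\operatorname{Im}(\bar\zeta\cdot d\zeta)+a^2\,d(sg)+b^2\,d(2\pi s-sg)\\&=\lambda+\rho\,d(sg)+2\pi b^2\,ds\\&=\lambda+s\,dT+T\,ds=\lambda+dt.\end{aligned}$$

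Near the zero section, $g=\pi$ and $T$ is constant. There
$$F=\frac{e^{i\pi s}}{\sqrt2}\Big((a+b)\,q-\frac{i\,p}{a+b}\Big),\qquad (a+b)^2=\frac T\pi+\sqrt{\frac{T^2}{\pi^2}-|p|^2}.$$
So $F$ extends smoothly over $p=0$, and setting $s=1/2$ gives (a).

Near the binding, $g=0$ and $b^2=N$. In the chart (2),
$$F/\sqrt\rho=\sqrt{1+|w|^2}\;\zeta+w\,\bar\zeta .$$
So the ray of $F$ extends smoothly over $w=0$, and $F/\sqrt\rho$ pulls $\alpha$ back to the contact form in (2).

The resulting map to $S^{2n+1}$ pulls a contact form back to a contact form, so it is a local diffeomorphism. Its domain is closed and connected, and $S^{2n+1}$ is simply connected. Hence it is a contactomorphism.

For (b), note that $\sqrt2\operatorname{Re}(e^{i\theta}\zeta)$ and $\sqrt2\operatorname{Re}(e^{i\theta}\bar\zeta)$ are unit vectors at angle $|\theta|$ from $q$, when $|\theta|\le\pi$. Both phases in (4) have absolute value at most $2\pi|s|\le|t|/N$. A circular cone of half-angle less than $\pi/2$, without its vertex, is closed under positive combinations. This proves (b) for $p\ne0$. On the zero section and on the binding, (b) follows from the last two displays. ∎

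The third lemma compares two open books. Let $W_0$ and $W$ be Liouville manifolds, where $W_0$ is an open subset of $W$ with the same Liouville form. The inclusion need not be proper. Let $\psi$ be a monodromy of $W_0$, extended to $W$ by the identity, and let $\phi$ be a monodromy of $W$. Let $A\subset W$ be a compact set containing the supports of $\phi$ and $f_\phi$, and put $c=\max|f_\phi|$. Using the same large $N$, form
$$M_0=\operatorname{OB}(W_0,\psi),\qquad M_1=\operatorname{OB}(W,\phi\psi),$$
with bindings $B_0,B_1$ and return times $T_0,T_1$. Let $E\subset B_0$ consist of the trajectories that also go to infinity in $W$.

**Lemma 3.** *The subset*
$$K=\big((A\cap W_0)\times[-c,0]\big)\ \cup\ (B_0\setminus E)$$
*of $M_0$ is compact. There is a contact embedding $j:M_0\setminus K\to M_1$ given by $j(x,t)=(x,t)$ for $0\le t<T_0(x)$.*

*Proof.* We first work off the binding. On $W_0$ we have $T_1=T_0+f_\phi\circ\psi$. Take a point $(x,t)\notin K$ with $0\le t<T_0(x)$. In $M_0$ it equals $(\psi(x),t-T_0(x))$. So either $\psi(x)\notin A$, in which case $T_1(x)=T_0(x)$, or $t<T_0(x)-c$. In both cases $t<T_1(x)$.

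Thus $j$ is an inclusion into the fundamental domain of $M_1$. It is injective, and it is a local contactomorphism where $t>0$. If $t=0$, then $x\notin A$, so $\phi=\mathrm{id}$ and $f_\phi=0$ near $x$. The two gluing rules (1) then agree near $(x,0)$, and $j$ is the identity in coordinates on both sides of $t=0$.

Now consider the binding. Choose the end of $W$ so far out that it misses $A$ and the supports of $\psi$ and $f_\psi$. A trajectory in $E$ enters this end. It therefore has a neighbourhood $E'\subset B_0$ such that $(R,\infty)\times E'\subset W_0$ lies in the end of $W$ for some $R$. Trajectories of $W_0$ are complete trajectories of $W$, so $E$ is an open subset of both $B_0$ and $B_1$.

Over $(R,\infty)\times E'$ both gluing rules read $t\sim t+2\pi N$. The ratio of the two radial coordinates is constant along trajectories. Hence the two coordinates $w$ in (2) differ by a smooth positive factor defined on $E'$. So $j$ extends by the inclusion $E\subset B_1$, and remains an injective local contactomorphism.

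These neighbourhoods of the points of $E$ miss $K$, and $K\setminus B_0$ is closed in $M_0\setminus B_0$. So $K$ is compact. ∎

## 4. Proof for the stabilisation sphere

**Step 1: embed $T^*S^n$ in the page.** Rotate the parametrisation of $S$ so that $e$ is the centre of the core. Choose the Weinstein chart around $S$ so that $p\,dq=v\,du$ near $e$. This is possible because the Moser argument in Weinstein's theorem leaves a chart unchanged over an open subset of $S$ above which it is already symplectic.

Near $S$ we have $\lambda-p\,dq=dk$ with $k|_S=0$. In a neighbourhood of $e$ we have $k=u\cdot v$. Choose a cutoff $0\le\chi\le1$ that equals $1$ near $S$. Take its support so close to $S$ that it meets $C$ only in that neighbourhood of $e$. Replace $\lambda$ by $\lambda-d(\chi k)$.

Now $\lambda=p\,dq$ near $S$, and we take $\tau$ supported there. Let $Z^r$ be the Liouville flow of $W$. The rule $(q,\exp(r)\,p)\mapsto Z^r(q,p)$, for small $p$, extends the chart to a map $T^*S^n\to W$ that preserves Liouville forms. It is injective, because any two points flow backwards into the chart. So we may regard $T^*S^n$ as an open subset of $W$.

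**Step 2: the fibres near $e$ avoid $\Sigma$.** At points of $C$ the new form is $(2-\chi)\,v\,du$, and its Liouville field is $(2-\chi)\,v\,\partial_v$. Hence the fibre over $e$ is the completed cocore.

For large $R$, the disk $\{|p|\le R\}$ in this fibre misses $\Sigma$, and its boundary lies outside $\Sigma\cup H$. Both conditions persist for nearby fibres. A trajectory that has left $\Sigma\cup H$ goes to infinity without returning. So there is $\delta\in(0,\pi/2)$ with the following property:

$(\ast)$ *If $\angle(q,e)\le\delta$, then the fibre over $q$ misses $\Sigma$, and all its rays go to infinity in $W$.*

**Step 3: apply the lemmas.** Use Lemma 3 with $W_0=T^*S^n$, $\psi=\tau$ and $A=\Sigma$. Neither $c$ nor $\delta$ depends on $N$, so we may take $N>c/\delta$.

By $(\ast)$, each point of $K$ is either a binding point over some $q$ with $\angle(q,e)>\delta$, or a point $(q,p,t)$ with such a $q$ and $|t|\le c$. By Lemma 2(b), $\operatorname{Re}F$ is nonzero there and makes an angle less than $\delta$ with $q$. It is therefore not a nonnegative multiple of $e$. Thus $F(K)\cap\Delta=\emptyset$.

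By Lemma 1, $j\circ F^{-1}$ sends $\Lambda_0$ to a standard unknot. By Lemma 2(a), this image is $S\times\{t\}$ for a constant $t$. Hence $S_{stab}(L)$ is a standard unknot. ∎

## 5. Proof for the join

Roy defines $S_{join}(L)$ in a neighbourhood $J^1(D^n)$ of the Legendrian disk $L$, whose vertical direction is transverse to the pages [R, §3.1]. Its front consists of two graphs over a disk. They are the two copies of $L$, disjoint except for a cusp edge over the boundary. Call such a Legendrian a *saucer*. Over the unit disk its sheets are
$$t=m(q)\pm h(q)\,(1-|q|^2)^{3/2},\qquad m,h\text{ smooth},\quad h>0.$$
Linear interpolation of $(m,h)$ gives a Legendrian isotopy between any two saucers.

It is classical that $\Lambda_0$ is a saucer. To check this, write $z=(z_0,z')$ with $|z|=1$, and use the Cayley coordinates
$$\frac p2+iq=\frac{z'}{1+z_0},\qquad t=\frac{\operatorname{Im}z_0}{|1+z_0|^2}-\frac{p\cdot q}2 .$$
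Then $dt+p\,dq=\alpha/|1+z_0|^2$. At $z=i(y_0,y')$ we get $q=y'/(1+y_0^2)$ and $t=2y_0^3/(1+y_0^2)^2$, which is the front of a saucer.

So $S_{join}(L)$ is isotopic to $\Lambda_0$ in $J^1(\mathbb R^n)$. The contact dilations shrink $S_{join}(L)$ inside the given neighbourhood. For a small enough dilation factor, they also carry the whole isotopy and the ball $\mathbb B$ into that neighbourhood. Hence $S_{join}(L)$ is a standard unknot. This completes the proof of the theorem. ∎

### Complement: joining across the binding

One can also join copies of $L$ in opposite pages across the binding, as in [Y]. The theorem does not require this version, but Lemmas 1 and 3 cover it too. Let $W$ and $\widehat L$ now be the completions of $\Sigma$ and $L$.

**Proposition.** *For large $N$, the closure of $\widehat L\times\{\pi N/2,\ 3\pi N/2\}$ in $\operatorname{OB}(W,\phi)$ is a standard unknot.*

*Proof.* Since $\lambda|_L=0$, the Liouville field is tangent to $L$. Choose coordinates $q$ on $L\cong D^n$ in which it equals $\frac12q\,\partial_q$ on a collar of $\partial L$. Extend them to Weinstein coordinates $(q,p)$. Then $\lambda-\frac12(p\,dq-q\,dp)=dk$ with $k|_L=0$.

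Subtract $d(\chi k)$ from $\lambda$, where $\chi$ is a cutoff supported in the interior of $\Sigma$ and equal to $1$ near the part of $L$ outside the collar. The new Liouville field is $\frac12q\,\partial_q$ along all of $L$. Near the centre, the new form is $\operatorname{Im}(\bar z'\cdot dz')$ with $z'=(p+iq)/\sqrt2$. As in Step 1, the flow extends this chart to an inclusion $\mathbb C^n\subset W$, with $i\mathbb R^n=\widehat L$.

The map $(z',t)\mapsto(-\sqrt N e^{it/N},z')$ pulls $\alpha$ back to $dt+\lambda$ and identifies $\operatorname{OB}(\mathbb C^n,\mathrm{id})$ with $S^{2n+1}$. Under it, $\Delta$ is the closure of $i\mathbb R^n\times[\pi N/2,3\pi N/2]$.

Apply Lemma 3 with $W_0=\mathbb C^n$, $\psi=\mathrm{id}$ and $A=\Sigma$. The rays of $i\mathbb R^n$ lie in $E$, so $K$ misses $\Delta$ once $\pi N/2>c$. By Lemma 1, $j(\partial\Delta)$ is a standard unknot, and it is the sphere in the statement. ∎
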